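\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Sharp local optimality of 2d lattices among periodic configurations and application to Lennard-Jones type interactions}
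\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Lennard-Jones type potentials, B\'etermin found the areas $A$ at which the triangular and the square lattices are local minimizers among Bravais lattices of area $A$. We solve the same problem among all periodic configurations of the same density, in a neighbourhood that does not depend on the period. For every pair of exponents, the triangular lattice is a local minimizer if and only if $A<A_\triangle$, and the square lattice if and only if $A_-<A<A_+$, with explicit thresholds. These results come from two stability criteria, valid for potentials whose inverse Laplace transform changes sign once, from negative to positive. The triangular lattice is stable exactly when its longitudinal elastic modulus is positive. The square lattice is stable exactly when two longitudinal moduli and the stiffness of one zigzag mode are positive. The interactions are not truncated.
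\end{abstract}

\section{Introduction and main results}

A lattice can persist at zero temperature only if no small displacement of its points lowers the energy. We determine when this holds in the plane, for the triangular and the square lattices and the Lennard-Jones type potentials
\begin{equation}\label{LJ}
V(r)=\frac{a_2}{r^{s_2}}-\frac{a_1}{r^{s_1}},\qquad a_1,a_2>0,\quad 1<s_1<s_2,
\end{equation}
where $r$ is the squared distance. We refer to \cite{BL} for background on crystallization. The energy per point of a Bravais lattice $L$ for a potential $f$ is $E_f[L]=\sum_{q\in L\setminus\{0\}}f(|q|^2)$. The triangular and square lattices whose unit cell has area $A$ are
$$\Lambda_A=\sqrt{\tfrac{2A}{\sqrt3}}\;\Lambda,\quad\text{where}\quad \Lambda=\Z(1,0)\oplus\Z\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad\text{and}\qquad \sqrt A\,\Z^2 .$$
All the thresholds are expressed through four sums over $(m,n)\in\Z^2\setminus\{(0,0)\}$:
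\begin{align*}
Z_\triangle(s)&=\sum_{m,n}\frac1{(m^2+mn+n^2)^s},& Z(s)&=\sum_{m,n}\frac1{(m^2+n^2)^s},\\
W(s)&=\sum_{m,n}\frac{m^4-6m^2n^2+n^4}{(m^2+n^2)^{s+2}},& Y(s)&=\sum_{m,\ n\text{ odd}}\frac{n^2-(2s+1)m^2}{(m^2+n^2)^{s+2}}.
\end{align*}
In $Y$, only $n$ is restricted. For a positive function $F$ of $s>1$, we put
$$\sA[F]:=\left(\frac{a_2s_2F(s_2)}{a_1s_1F(s_1)}\right)^{\frac1{s_2-s_1}}.$$

Among Bravais lattices, the optimality of $\Lambda_A$ for small $A$ was derived in \cite{BZ,B16} from Montgomery's theorem \cite{Mont}. The local problem was then solved by B\'etermin. In our notation, his main theorem contains the following.

\begin{thm}[\cite{B18}]\label{old}
Let $A_0=\frac{\sqrt3}2\sA[(s-1)Z_\triangle]$, $A_1=\sA[(s+1)W-(s-1)Z]$ and $A_2=\sA[(s+1)W+(s-1)Z]$. Among Bravais lattices of area $A$:
\begin{enumerate}
\item $\Lambda_A$ is a local minimizer of $E_V$ if $A<A_0$, and is not one if $A>A_0$;
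\item $\sqrt A\Z^2$ is a local minimizer of $E_V$ if $A_1<A<A_2$, and is not one if $A\notin[A_1,A_2]$.
\end{enumerate}
\end{thm}

For $(s_1,s_2)=(3,6)$, Luo and Wei \cite{LW} went on to find the global minimizer among Bravais lattices for every $A$, as conjectured in \cite{B18}. However, Bravais lattices of given area form only a two-parameter family of shapes. Trav\v enec and \v Samaj \cite{TS} observed numerically that zigzag structures with several points per cell have lower energy once $A$ is large enough.

For general perturbations, Lebl\'e \cite{Leble} proved that the triangular lattice is a local minimizer for completely monotone potentials, and a proof of global minimality for those potentials is given in the preprint \cite{OAI}. The potential \eqref{LJ} is not completely monotone, and the answer depends on $A$. The relation between the stability of a lattice and the positivity of its elastic moduli is studied by Hudson and Ortner \cite{HO} and by Braun and Schmidt \cite{BS}. The first property implies the second, but the converse fails in general. The two are compared explicitly in \cite{BS} for the triangular lattice with nearest neighbour interactions, and for a rectangular model with first and second neighbours.

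We use the following notion of local optimality.

\begin{defi}\label{deflocal}
A \emph{periodic deformation} of $L$ is a map $y(p)=Mp+u(p)$, where $M\in SL_2(\R)$ and $u:L\to\R^2$ is $NL$-periodic for some integer $N\ge1$. Its energy per point is
$$E_f[y]=\frac1{N^2}\sum_{p\in L/NL}\ \sum_{q\in L\setminus\{0\}}f\big(|y(p+q)-y(p)|^2\big).$$
We call $L$ a \emph{local minimizer among periodic configurations} if there is $\varepsilon>0$, independent of $N$, such that $E_f[y]\ge E_f[L]$ whenever $p\mapsto y(p)-p$ is $\varepsilon$-Lipschitz. It is \emph{strict} if equality then holds only for rigid motions.
\end{defi}

The case $N=1$ is the setting of Theorem \ref{old}. Our main result covers all periods, all exponents and all areas, including the thresholds themselves.

\begin{thm}[See Section \ref{secLJ}]\label{main}
Let $V$ be given by \eqref{LJ}.

\noindent\textnormal{\textbf{Part A: The triangular lattice.}} The lattice $\Lambda_A$ is a local minimizer of $E_V$ among periodic configurations if and only if
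$$A<A_\triangle:=\frac{\sqrt3}2\,\sA\big[(3s+1)Z_\triangle\big].$$
\textnormal{\textbf{Part B: The square lattice.}} The lattice $\sqrt A\Z^2$ is a local minimizer of $E_V$ among periodic configurations if and only if $A_-<A<A_+$, where
$$A_-:=\sA[Y],\qquad A_+:=\min_{\pm}\ \sA\big[(3s+1)Z\pm(s+1)W\big].$$
In both parts, the local minimizer is strict.
\end{thm}

\begin{remark}
All three thresholds of Theorem \ref{old} move. We always have $A_\triangle<A_0$ and $A_1<A_-$, and $A_+<A_2$ whenever $(A_-,A_+)$ is nonempty. This interval is nonempty for some exponents and empty for others (Proposition \ref{compare}). Table \ref{tab} gives the values in the classical case.
\end{remark}

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Local minimizer among} & $\Lambda_A$ & $\sqrt A\Z^2$\\
\hline
Bravais lattices \cite{B18} & $A<1.1524$ & $1.1430<A<1.2680$\\
\hline
periodic configurations & $A<1.0517$ & $1.1433<A<1.1527$\\
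\hline
\end{tabular}
\caption{Rounded thresholds for $V(r)=r^{-6}-2r^{-3}$.}\label{tab}
\end{table}

Away from the thresholds, Theorem \ref{main} is a special case of a result for the class $\cC$ of Definition \ref{class}, which also contains the Morse potentials and differences of two Gaussians. Write $\phi(x)=f(|x|^2)$. The \emph{longitudinal modulus} in the direction of a unit vector $e$ and, for $L=\ell\Z^2$, the \emph{zigzag stiffness} are
\begin{equation}\label{moduli}
\cK(e)=\sum_{q\in L\setminus\{0\}}(q\cdot e)^2\,\partial_e^2\phi(q),\qquad
\cZ=\sum_{m\in\Z}\ \sum_{n\text{ odd}}\partial_1^2\phi(\ell m,\ell n).
\end{equation}
The second number measures the cost of sliding every other row along itself. For the triangular lattice, $\cK(e)=\cK$ does not depend on $e$. Let $e_1=(1,0)$ and $e_d=(1,1)/\sqrt2$.

\begin{thm}[See Prop.~\ref{nonlinear}, Thm.~\ref{thmtri} and Thm.~\ref{thmsq}]\label{general}
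Let $f\in\cC$.
\begin{enumerate}
\item A triangular lattice is a strict local minimizer among periodic configurations if $\cK>0$. It is not a local minimizer if $\cK<0$.
\item A square lattice is a strict local minimizer among periodic configurations if $\cK(e_1)$, $\cK(e_d)$ and $\cZ$ are positive. It is not a local minimizer if one of them is negative.
\end{enumerate}
\end{thm}

As in \cite{B16}, we write $f$ as a signed superposition of Gaussians $e^{-tr}$. For the triangular lattice, the second variation of each Gaussian energy is positive by \cite{Leble}. To handle signed superpositions we prove more: after division by the longitudinal modulus, it is \emph{nondecreasing in $t$}, for every wave vector and every polarization (Theorem \ref{mono}). For the square lattice, we compare each term of the second variation with the zigzag stiffness. We do not treat global minimality, nor rhombic or rectangular lattices.

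\medskip
\textbf{Plan of the paper:} Section \ref{secdef} introduces the potentials and relates local minimality to the second variation. Sections \ref{sectri} and \ref{secsq} treat the triangular and the square lattice for $f\in\cC$. Theorem \ref{main} is proved in Section \ref{secLJ}, and Section \ref{secnum} evaluates the thresholds in the classical case.

\section{Potentials, deformations and energies}\label{secdef}

\subsection{The class of potentials}

\begin{defi}\label{class}
We write $f\in\cC$ if $f(r)=\int_0^\infty e^{-tr}d\mu(t)$ with $\mu=\mu_+-\mu_-$, where:
\begin{itemize}
\item $\mu_-$ and $\mu_+$ are nonnegative measures carried by $(0,t_0]$ and $[t_0,\infty)$ respectively, for some $t_0>0$;
\item $\int e^{-tr}d(\mu_++\mu_-)(t)$ is finite for $r>0$, and is $O(r^{-\eta})$ at infinity for some $\eta>1$.
\end{itemize}
\end{defi}

For $f\in\cC$ we have $|\nabla^j\phi(x)|=O(|x|^{-2\eta-j})$ at infinity for every $j$. This, and the same bound for $\mu_++\mu_-$, justifies the termwise differentiations and the exchanges of sums and integrals below. The class is invariant under scaling, so we may always assume that $L=\Lambda$ or $L=\Z^2$.

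\begin{examples}
The potential \eqref{LJ} has $d\mu=\big(a_2t^{s_2-1}/\Gamma(s_2)-a_1t^{s_1-1}/\Gamma(s_1)\big)dt$, so it belongs to $\cC$. So do the Morse potentials $e^{-2a(\sqrt r-r_0)}-2e^{-a(\sqrt r-r_0)}$ with $a,r_0>0$, because $e^{-a\sqrt r}$ is the Laplace transform of $a(4\pi t^3)^{-1/2}e^{-a^2/4t}$.
\end{examples}

The sign condition is used through one classical inequality. If $w>0$, $\rho$ is nondecreasing and the integrals converge, then
\begin{equation}\label{sign}
\int\rho\, w\,d\mu\ \ge\ \rho(t_0)\int w\,d\mu,
\end{equation}
because $(\rho-\rho(t_0))\,d\mu\ge0$. The inequality is strict if $\rho$ is strictly increasing and $\mu$ is not carried by $\{t_0\}$.

\subsection{The second variation}

Let $L^*=\{k: k\cdot L\subset2\pi\Z\}$. The dynamical matrix of $L$ and its quadratic form are
$$D(k)=\sum_{q\in L\setminus\{0\}}(1-\cos k\cdot q)\,\nabla^2\phi(q),\qquad D(k;v)=D(k)v\cdot v .$$
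Throughout, $v$ is a unit vector. By dominated convergence,
\begin{equation}\label{longwave}
\lim_{\kappa\to0}\frac2{\kappa^2}D(\kappa e;v)=\sum_{q\ne0}(q\cdot e)^2\partial_v^2\phi(q),
\end{equation}
and the right side is $\cK(e)$ when $v=e$. We call $L$ \emph{stable} if there is $c>0$ such that $D(k;v)\ge c\,\dist(k,L^*)^2$ for all $k$ and $v$. From now on, ``local minimizer'' refers to Definition \ref{deflocal}. The next statement is standard (compare \cite{HO,BS}).

\begin{prop}\label{nonlinear}
Let $f\in\cC$ and let $L$ be triangular or square. If $L$ is stable, then it is a strict local minimizer. If $L$ is a local minimizer, then $D(k)\ge0$ for all $k$.
\end{prop}

\begin{proof}
Suppose that $y(p)-p$ is $\varepsilon$-Lipschitz. Testing on $NL$ gives $\|M-I\|\le\varepsilon$, so $u$ is $2\varepsilon$-Lipschitz. Write $u(p)=\sum_k\hat u(k)e^{ik\cdot p}$ with $k\in N^{-1}L^*/L^*$, and set $\|u\|^2=\sum_k\dist(k,L^*)^2|\hat u(k)|^2$. As a function of $p$, the difference $u(p+q)-u(p)$ has mean zero, mean square at most $|q|^2\|u\|^2$, and norm at most $2\varepsilon|q|$.

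Expand $\phi$ at $Mq$ by Taylor's formula with second order remainder. The linear term has mean zero. Replacing the Hessian in the remainder by $\nabla^2\phi(q)$ changes it by $O(\varepsilon|q|^{-2\eta-2})$. Parseval's identity then gives
$$E_f[y]=E_f[ML]+\sum_kD(k)\hat u(k)\cdot\overline{\hat u(k)}+O(\varepsilon\|u\|^2),$$
uniformly in $N$. Taking $M=I$ and $u=\lambda v\cos(k\cdot p)$ with $\lambda\to0$ proves the second claim for a dense set of $k$, and hence for all $k$.

If $L$ is stable and $\varepsilon$ is small, then $E_f[y]\ge E_f[ML]+\frac c2\|u\|^2$. Write $M=Re^S$, with $R$ a rotation and $S$ symmetric and traceless. Then $E_f[ML]$ depends only on $S$. The point $S=0$ is critical, because $\sum_qf'(|q|^2)qq^T$ is a multiple of $I$. Along the shear $M=I+\lambda e^\perp e^T$, the second derivative of the energy is \eqref{longwave} with $v=e^\perp$, so it is at least $2c$. As $e$ varies, these shears are tangent to all directions $S$. Hence $S=0$ is a nondegenerate local minimum, and the first claim follows.
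\end{proof}

\subsection{A necessary condition of higher order}

At the thresholds we need a discrete form of the Weierstrass condition. Let $e$ be a unit vector such that $e\cdot L=h\Z$ with $h>0$, and let $n(p)=e\cdot p/h$ be the index of the row of $p$. Denote by $\cE_e(\lambda,\delta)$ the energy per point of the configuration
$$p\mapsto p+\lambda(e\cdot p)e+\delta\,\mathbf 1_{\{n(p)\text{ odd}\}}\,e^\perp .$$
This function is smooth near the origin, and $\partial_\lambda^2\cE_e(0,0)=\cK(e)$.

\begin{lemma}\label{weier}
If $L$ is a local minimizer, then $\cE_e(\lambda,\delta)\ge\cE_e(0,0)+\lambda\,\partial_\lambda\cE_e(0,0)$ for all small $\lambda$ and $\delta$.
\end{lemma}

\begin{proof}
Fix integers $J,N\ge1$. Take $M=I$ and $u(p)=w_{n(p)}$, where $w$ has period $2N(J+1)$ and
$$w_{n+1}-w_n=\begin{cases}\lambda he+(-1)^n\delta e^\perp,&0\le n<2N,\\ -\lambda he/J,&2N\le n<2N(J+1).\end{cases}$$
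The Lipschitz constant of $u$ is at most $|\lambda|+|\delta|/h$. By dominated convergence, the energy tends to $\big(\cE_e(\lambda,\delta)+J\cE_e(-\lambda/J,0)\big)/(J+1)$ as $N\to\infty$. Therefore
$$\cE_e(\lambda,\delta)-\cE_e(0,0)\ge J\big(\cE_e(0,0)-\cE_e(-\lambda/J,0)\big).$$
Now let $J\to\infty$.
\end{proof}

\section{The second variation at the triangular lattice}\label{sectri}

Let $D_t$ and $\cK_t$ be the dynamical matrix and the longitudinal modulus of $\Lambda$ for the potential $e^{-tr}$. Thus
$$D_t(k;v)=\sum_{q\in\Lambda}(1-\cos k\cdot q)\big(4t^2(q\cdot v)^2-2t\big)e^{-t|q|^2}.$$

\begin{thm}\label{mono}
We have $\cK_t>0$ for all $t>0$. For all $k$ and $v$, the function $t\mapsto D_t(k;v)/\cK_t$ is nondecreasing on $(0,\infty)$.
\end{thm}

The set $\Lambda\setminus\{0\}$ is a disjoint union of regular hexagons $H$ centred at $0$. We write $n=n_H$ for the squared norm of the points of $H$, and $H_1$ for the hexagon with $n=1$. The values of $n$ are $1,3,4,7,7,9,12,\dots$, and each occurs at most $\sqrt n$ times. We often use the fact that a polynomial of degree at most $5$ has the same mean on a regular hexagon as on its circumscribed circle.

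\subsection{Proof of Theorem \ref{mono} for $t\ge7/4$}

Fix $k$ and $v$, and put
$$P_H=\frac1{n^2}\sum_{q\in H}(1-\cos k\cdot q)(q\cdot v)^2,\qquad G_H=\frac3n\sum_{q\in H}(1-\cos k\cdot q)-4P_H .$$
The first inequality below is the geometric lemma behind Lebl\'e's periodic $2$-design inequality \cite{Leble}, applied to $v^\perp$. The second uses the idea of Shapeev's bond density lemma \cite{Shapeev}.

\begin{lemma}\label{hex}
For every hexagon $H$, we have $G_H\ge0$ and $P_H\le P_{H_1}$.
\end{lemma}

\begin{proof}
Write $H=\{\pm q_1,\pm q_2,\pm q_3\}$ with $q_1+q_2+q_3=0$, and let $w_j=\sin^2(k\cdot q_j/2)$. The numbers $\sqrt{w_j}$ satisfy the triangle inequalities. Heron's formula thus gives $\sum w_j^2\le2\sum_{i<j}w_iw_j$. The largest eigenvalue of $n^{-1}\sum w_jq_jq_j^T$ is
$$\frac12\sum w_j+\frac12\Big(\sum w_j^2-\sum_{i<j}w_iw_j\Big)^{1/2}\le\frac34\sum w_j .$$
This proves $G_H\ge0$.

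Let $w$ be the piecewise affine interpolant of $p\mapsto e^{ik\cdot p}$ on the unit triangles of $\Lambda$, and let $\zeta\in\mathbb C^2$ be its gradient on one triangle. On every triangle, $\nabla w$ equals $\zeta$ or $\bar\zeta$ up to a factor of modulus one. Integrating along $[0,q]$ gives
$$2(1-\cos k\cdot q)=|w(q)-w(0)|^2\le|\zeta\cdot q|^2,$$
with equality for $q\in H_1$. Hence $P_H\le\frac1{2n^2}\sum_{q\in H}|\zeta\cdot q|^2(q\cdot v)^2$, with equality for $H_1$. The summand is a homogeneous polynomial of degree $4$, so the right side does not depend on $H$.
\end{proof}

Summing over hexagons, we find $\cK_t=3te^{-t}C(t)$, where $C(t)=\sum_Hn(3tn-2)e^{-t(n-1)}>0$. We also find $D_t(k;v)=\frac23\sum_Htne^{-tn}\big[2(3tn-2)P_H-G_H\big]$. Therefore
\begin{equation}\label{direct}
\frac{D_t(k;v)}{\cK_t}=\frac49P_{H_1}-\frac49\sum_{H\ne H_1}\frac{n(3tn-2)e^{-t(n-1)}}{C(t)}(P_{H_1}-P_H)-\frac29\sum_H\frac{ne^{-t(n-1)}}{C(t)}G_H .
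\end{equation}
All the numerators are nonincreasing for $t\ge7/4$. By Lemma \ref{hex}, it suffices to show that $C$ is increasing there. We have
$$C'(t)=3-\sum_{H\ne H_1}n\big(3n(n-1)t-5n+2\big)e^{-t(n-1)},$$
and each term of the sum decreases for $t\ge7/4$. At $t=7/4$, the hexagons with $n=3$, $n=4$, $n=7$ and $n\ge9$ contribute less than $1.68$, $0.95$, $0.08$ and $0.01$ respectively. Hence $C'>0$. \qed

\subsection{Proof of Theorem \ref{mono} for $t\le7/4$}

For $g\in\Lambda^*$, put $N=|g|^2/4t$. The smallest nonzero value of $N$ is $\beta=4\pi^2/(3t)>7.5$. Poisson summation and \eqref{longwave} give
\begin{equation}\label{dual}
D_t(k;v)=\frac{2\pi}{\sqrt3\,t}\big(\Phi_t(k)-\Phi_t(0)\big),\qquad \cK_t=\frac{4\pi}{\sqrt3\,t}\gamma(t),
\end{equation}
where
$$\Phi_t(k)=\sum_{g}\big((k-g)\cdot v\big)^2e^{-|k-g|^2/4t},\qquad\gamma=\sum_g\Big(1-\frac52N+\frac34N^2\Big)e^{-N}\ge1 .$$
We need two numerical bounds:
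\begin{equation}\label{num}
0<t\gamma'=\sum_{g\ne0}N\Big(\frac34N^2-4N+\frac72\Big)e^{-N}<0.4,\qquad\sum_{g\ne0}N^2\Big(N-\frac{11}4\Big)e^{-N}<0.9 .
\end{equation}
Both summands are positive and decreasing for $N\ge7.5$, so it suffices to take $\beta=7.5$. The six shortest vectors then contribute less than $0.391$ and $0.887$ respectively. The other vectors contribute less than $10^{-4}$.

Set $\nu=t\gamma'/\gamma\in(0,0.4)$ and $F(x)=(x-\nu)e^{-x}$. Differentiate $(\Phi_t(k)-\Phi_t(0))/\gamma$ in $t$, and then divide $k$ and all the vectors $g$ by $2\sqrt t$, keeping their names. We now have $N=|g|^2$, and the inequality to be proved is
\begin{equation}\label{goal}
\Psi(k):=\sum_g\big((k-g)\cdot v\big)^2F(|k-g|^2)\ \ge\ \Psi(0)=\frac12\sum_{g\ne0}NF(N).
\end{equation}
By periodicity we may take $k$ in the Voronoi cell of $0$. Then $K:=|k|^2\le\beta/3$, and $|k-g|^2\ge\beta/4$ for $g\ne0$. Choose coordinates in which $k=(\sqrt K,0)$, and write $g=\sqrt N(\cos\theta,\sin\theta)$ and $v=(v_1,v_2)$. In both cases below, we bound $F(|k-g|^2)$ from below by a cubic polynomial in $\cos\theta$. Means over hexagons then become means over $\theta$, and the term in $v_1v_2$ vanishes.

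\medskip
\noindent\textbf{Case 1: $K\le1$.} For $g\ne0$, put $M=N-\nu>7.1$, $m=M+K$ and $x=2k\cdot g$. Then $F(|k-g|^2)=e^{-N-K}(m-x)e^x$. We claim that
\begin{equation}\label{cubic}
(m-x)e^x\ge m+(m-1)x+\frac{m-2}2x^2+\frac{m-3}6x^3 .
\end{equation}
For $x\le0$, this is Taylor's formula, since the fourth derivative $(m-4-x)e^x$ is positive. For $x>0$, let $a=m-x=|k-g|^2-\nu\ge(\sqrt{7.5}-1)^2-0.4>2$. The difference of the two sides of \eqref{cubic} is
$$a\sum_{j\ge4}\frac{x^j}{j!}-\frac{x^4}6\ge\frac{x^4}{24}\Big(a\big(1+\tfrac x5\big)-4\Big).$$
This is nonnegative if $a\ge4$. If $2<a<4$, then $x>7-a$ and $a(1+x/5)>a(12-a)/5>4$. So \eqref{cubic} holds.

Averaging \eqref{cubic} over $\theta$, we obtain
$$e^K\big(\Psi(k)-\Psi(0)\big)\ge K(K-\nu)v_1^2+\sum_{g\ne0}e^{-N}\big(I_Nv_1^2+J_Nv_2^2\big),$$
where
\begin{align*}
I_N&=m\big(K+\tfrac N2\big)-2(m-1)NK+(m-2)\big(NK^2+\tfrac34N^2K\big)-(m-3)N^2K^2-\tfrac12MNe^K,\\
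J_N&=\tfrac N2\big(m+\tfrac12(m-2)NK-Me^K\big).
\end{align*}
Since $e^K\le1+2K$ and $\frac12(m-2)N\ge2M$, we have $J_N\ge0$. Since $e^K\le1+K+\frac34K^2$, we have
$$I_N\ge b_NK+K^2\Big[1-2N+(m-2)N-\tfrac38MN\Big]-K^2N^2\big(m-\tfrac{15}4\big),$$
with
$$b_N=N\big(\tfrac34N^2-4N+\tfrac72\big)-\nu\big(1-\tfrac52N+\tfrac34N^2\big).$$
The square bracket is at least $N(\frac58M-4)>0$, and $m\le N+1$. Moreover
$$\sum_{g\ne0}b_Ne^{-N}=t\gamma'-\nu(\gamma-1)=\nu .$$
By \eqref{num}, the coefficient of $v_1^2$ is therefore at least $K(K-\nu)+\nu K-0.9K^2\ge0$. This proves \eqref{goal}.

\medskip
\noindent\textbf{Case 2: $1\le K\le\beta/3$.} All the terms of $\Psi(k)$ are now nonnegative. We keep only $g=0$ and the six vectors with $N=\beta$. For these six vectors, we claim that
\begin{equation}\label{cubic2}
F(|k-g|^2)\ge F(\beta)\,p(\cos\theta),\qquad p(X):=11\,(X+0.5)^2(X-0.3).
\end{equation}
We may assume that $\cos\theta=0.3+w$ with $w\ge0$. Let $d=\beta-|k-g|^2=2\sqrt{\beta K}\cos\theta-K$. This is concave in $\sqrt K$. Looking at $K=1$ and $K=\beta/3$ gives the lower bound in
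$$\min(0.64+5.4w,\ 8w)\le d\le\tfrac34\beta .$$
On $[0,\frac34\beta]$ we have $1-d/(\beta-\nu)\ge e^{-0.3d}$. Indeed, the difference is concave and vanishes at $0$, while at $\frac34\beta$ the left side exceeds $0.2$ and the right side is below $0.19$. Hence
$$F(\beta-d)/F(\beta)\ge e^{0.7d}\ge\min\big(1.56\,e^{3.78w},\ e^{5.6w}\big).$$
On the other hand, $w+0.8\le e^{w-0.2}$, and $w\le e^{\alpha w-1}/\alpha$ for every $\alpha>0$. Thus $p(\cos\theta)\le7.4\,e^{(2+\alpha)w-1}/\alpha$. The choices $\alpha=1.78$ and $\alpha=3.6$ give
$$p(\cos\theta)\le\min\big(1.53\,e^{3.78w},\ 0.76\,e^{5.6w}\big).$$
This proves \eqref{cubic2}.

For the term $g=0$, note that $F$ is log-concave on $(\nu,\infty)$. Hence
$$\frac{F(K)}{F(\beta)}\ge\frac{\min\big(F(1),F(\beta/3)\big)}{F(\beta)}\ge\min\Big(\frac{0.6\,e^{\beta-1}}\beta,\ 0.28\,e^{2\beta/3}\Big)>40 .$$
Let $\xi=\sqrt{K/\beta}$. Averaging \eqref{cubic2} over $\theta$ gives
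$$\frac{\Psi(k)}{\beta F(\beta)}\ge\big(40\xi^2+14.85-46.2\,\xi+18.15\,\xi^2\big)v_1^2+3.3\,v_2^2\ge5\,v_1^2+3.3\,v_2^2 .$$
Finally, $\Psi(0)/(\beta F(\beta))\le3+3.2\sum_{H\ne H_1}n^2e^{-7.5(n-1)}<3.01$. This proves \eqref{goal}, and Theorem \ref{mono}. \qed

\subsection{The stability criterion}

\begin{thm}\label{thmtri}
For $f\in\cC$, the lattice $\Lambda$ is stable if and only if $\cK>0$.
\end{thm}

\begin{proof}
Necessity follows from \eqref{longwave}. Conversely, Theorem \ref{mono} and \eqref{sign} give
$$D(k;v)=\int\frac{D_t(k;v)}{\cK_t}\,\cK_t\,d\mu(t)\ge\frac{\cK}{\cK_{t_0}}D_{t_0}(k;v).$$
It remains to see that $\Lambda$ is stable for each Gaussian. This is proved in \cite{Leble}, and it also follows from Theorem \ref{mono}, as we now show.

The function $t\mapsto D_t(k;v)/\cK_t$ is analytic and nondecreasing. It tends to $0$ as $t\to0$ by \eqref{dual}, and to $\frac49P_{H_1}$ as $t\to\infty$ by \eqref{direct}. If $k\notin\Lambda^*$, then $1-\cos k\cdot q>0$ for two independent vectors $q\in H_1$, so $P_{H_1}>0$. Hence $D_t(k;v)>0$ for all $t$. Near $k=0$ we have
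$$D_t(k;v)=\tfrac12\cK_t(k\cdot v)^2+\tfrac12\cK_t^\perp(k\cdot v^\perp)^2+O(|k|^4),\qquad\cK_t^\perp=\sum_q\big(\tfrac12t^2|q|^4-t|q|^2\big)e^{-t|q|^2}.$$
Letting $k\to0$ shows that $\cK_t^\perp/\cK_t$ is nonnegative and nondecreasing. It is analytic and tends to $1/3$ at infinity, so it is positive. Stability follows by compactness.
\end{proof}

\section{The second variation at the square lattice}\label{secsq}

\subsection{One-dimensional theta sums}

For $\kappa\in[0,\pi]$, put $\sigma=\sin(\kappa/2)$ and
$$U_n=U_n(\kappa)=\frac{\sin^2(n\kappa/2)}{\sigma^2}=\sum_{|j|<n}(n-|j|)\cos j\kappa ,$$
so that $U_n(0)=n^2$. The last expression shows that $n^2-U_n$ is nondecreasing in $n$, vanishes for $n=1$, and is at most $\sigma^2n^4/3$. We use the following functions of $t>0$:
\begin{gather*}
h_m=(4t^2m^2-2t)e^{-tm^2},\qquad\vartheta_\kappa=\sum_{n\in\Z}e^{-tn^2}\cos n\kappa,\qquad\Theta_\kappa=\sum_{n\ge1}U_ne^{-tn^2},\qquad B_\kappa=\sum_{m\ge1}U_mh_m,\\
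o=\Theta_\pi=\sum_{n\ge1\text{ odd}}e^{-tn^2},\qquad\tau=-\sum_{m\in\Z}h_m=\sqrt{\frac\pi t}\sum_{j\in\Z}(2\pi j)^2e^{-\pi^2j^2/t},\qquad z=\tau o .
\end{gather*}
The second formula for $\tau$ is Poisson summation. Note that $\vartheta_0-\vartheta_\kappa=4\sigma^2\Theta_\kappa$. Primes denote derivatives in $t$, and we set
$$\omega(t)=\frac{\pi^2}{t^2}-\frac3{2t}-1 .$$

\begin{lemma}\label{theta}
The following hold on $(0,\infty)$.
\begin{enumerate}
\item The function $\tau/t$ is nondecreasing, and $0<\tau\le2t$. For $M\ge1$, the function $R_M=t^{-1}\sum_{m\ge M}h_m$ is nonnegative and nonincreasing. So are $B_0/t$ and $(B_0-B_\kappa)/t$.
\item The function $-to'/o$ is nondecreasing and at most $t+1$. Moreover $z'/z\ge\omega$.
\item The function $\Theta_\kappa/o$ is nonincreasing and at least $1$.
\item We have $\vartheta_\kappa>0$ and $\vartheta_\kappa'/\vartheta_\kappa\le\pi^2/(4t^2)+1/(2t)$.
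\end{enumerate}
\end{lemma}

\begin{proof}
1. With $x=tm^2$, we have $-t(h_m/t)'=x(4x-6)e^{-x}$. For $t\ge3/2$, this shows that $\tau/t=2-2R_1$ increases to $2$. For $t\le3/2$, every term of the Poisson series of $\tau/t$ increases. So $R_1'\le0$ for all $t$.

If $tM^2\ge3/2$, every term of $-R_M'$ is nonnegative. Otherwise, the terms of $-R_1'$ with $m<M$ are negative, so $-R_M'\ge-R_1'\ge0$. Since $R_M\to0$ at infinity, $R_M\ge0$. By summation by parts, $B_0/t$ and $(B_0-B_\kappa)/t$ are combinations of the $R_M$ with nonnegative constant coefficients.

2. Let $u_j=4tj(j+1)$, so that $e^to=\sum_{j\ge0}e^{-u_j}$. Summation by parts gives
$$e^to=\sum_{j\ge1}j\big(e^{-u_{j-1}}-e^{-u_j}\big)\ge\sum_{j\ge1}8tj^2e^{-u_j}\ge\sum_{j\ge1}u_je^{-u_j}=-t(e^to)' .$$
Hence $-to'/o\le t+1$. The Poisson series gives $\tau'/\tau\ge\pi^2/t^2-1/(2t)$, and so $z'/z\ge\omega$.

With $u=\pi^2/(4t)$, Poisson summation also gives $\vartheta_\pi(u)=4\sqrt{t/\pi}\;o(t)$. Therefore
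\begin{equation}\label{modular}
-\frac{to'(t)}{o(t)}=\frac12+\frac{u\,\vartheta_\pi'(u)}{\vartheta_\pi(u)} .
\end{equation}
By Jacobi's triple product, $\vartheta_\pi(u)=\prod_{n\ge1}(1-e^{-2nu})(1-e^{-(2n-1)u})^2$. So the last term of \eqref{modular} is a sum of terms $ju/(e^{ju}-1)$. These decrease in $u$, and thus increase in $t$.

3. We may assume that $\kappa>0$. The triple product gives
\begin{equation}\label{product}
\vartheta_\kappa/\vartheta_0=\Pi(\sigma^2),\qquad\Pi(\lambda)=\prod_{n\ge1}(1-\lambda\alpha_n),\qquad\alpha_n=\cosh^{-2}\big((n-\tfrac12)t\big).
\end{equation}
With $\lambda=\sigma^2$, we get $\lambda\Theta_\kappa/o=(1-\Pi(\lambda))/(1-\Pi(1))$. Let $\Pi_n$ be $\Pi$ without its $n$-th factor. The derivative of this quotient with respect to $\alpha_n$ has the sign of
$$\lambda\big(\Pi_n(1)^{-1}-1\big)-\big(\Pi_n(\lambda)^{-1}-1\big).$$
This is nonnegative, because $1/\Pi_n$ is convex on $[0,1]$. Each $\alpha_n$ decreases in $t$, so $\Theta_\kappa/o$ is nonincreasing. Its limit at infinity is $1$.

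4. By \eqref{product}, $\vartheta_\kappa>0$, and $\vartheta_\kappa'/\vartheta_\kappa=\vartheta_0'/\vartheta_0+\sum_n\sigma^2|\alpha_n'|/(1-\sigma^2\alpha_n)$ is largest for $\kappa=\pi$. In that case, the bound follows from \eqref{modular} and point 2.
\end{proof}

\subsection{Comparison with the zigzag stiffness}

Let $f\in\cC$ and $L=\Z^2$. By symmetry it suffices to consider $k\in[0,\pi]^2$. Put $\sigma_i=\sin(k_i/2)$ and $c_i=\cos(k_i/2)$, and define
\begin{gather*}
\cL=\int\vartheta_0B_0\,d\mu,\qquad\cT(\kappa)=-\int\tau\,\Theta_\kappa\,d\mu,\\
\cG=-16\int t^2\Theta_0^2\,d\mu=-16\sum_{m,n\ge1}m^2n^2f''(m^2+n^2).
\end{gather*}
Separating the variables in each Gaussian, we get
\begin{align}
D_{11}(k)&=4\sigma_1^2\int\vartheta_{k_2}B_{k_1}\,d\mu+4\sigma_2^2\,\cT(k_2),\label{D11}\\
D_{12}(k)&=16\sum_{m,n\ge1}mn\sin(mk_1)\sin(nk_2)f''(m^2+n^2),\label{D12}
\end{align}
and $D_{22}(k_1,k_2)=D_{11}(k_2,k_1)$. Comparing with \eqref{moduli} and \eqref{longwave} yields
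\begin{equation}\label{dict}
\cK(e_1)=2\cL,\qquad\cK(e_d)=\cL+\cT(0)-\cG,\qquad\cZ=\tfrac12D_{11}(0,\pi)=2\cT(\pi)=-2\int z\,d\mu .
\end{equation}

\begin{prop}\label{four}
Assume that $\cZ\ge0$. Then, for all $\kappa,k_1,k_2\in[0,\pi]$:
\begin{enumerate}
\item $f''(r)\le0$ for $r\ge2$, and in particular $\cG\ge0$;
\item $\cT(\kappa)\ge\cT(\pi)$;
\item $\int\vartheta_{k_2}B_{k_1}\,d\mu\ge\cL$;
\item $\cT(\kappa)\ge\cT(0)-\frac12\sigma^2\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a function $g$ \emph{good} if $g/z$ is nonnegative and nonincreasing. By Lemma \ref{theta}, this holds if $g\ge0$ and $g'\le\omega g$. Since $\int z\,d\mu\le0$, inequality \eqref{sign} gives $\int g\,d\mu\le0$ for good $g$. Each of the four claims has this form.

1. Take $g=t^2e^{-rt}$. Then $g'/g\le2/t-2$, and
\begin{equation}\label{gap}
t^2\big(\omega-\tfrac2t+2\big)=t^2-\tfrac72t+\pi^2>6.8 .
\end{equation}

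2. Take $g=\tau(\Theta_\kappa-o)$, and use point 3 of Lemma \ref{theta}.

3. Take
$$g=\vartheta_0B_0-\vartheta_{k_2}B_{k_1}=4\sigma_2^2\,\Theta_{k_2}B_0+\vartheta_{k_2}\,b,\qquad b:=B_0-B_{k_1}\ge0 .$$
The first term is good, because $\Theta_{k_2}B_0/z=(\Theta_{k_2}/o)(B_0/t)(t/\tau)$. For the second term, by point 4 of Lemma \ref{theta} it suffices to show that
\begin{equation}\label{bprime}
b'\le\Big(\frac{3\pi^2}{4t^2}-\frac2t-1\Big)b .
\end{equation}
For $t\le1$, this follows from $b'\le b/t$. For $t\ge1$, write $b=\sum_{m\ge2}(m^2-U_m(k_1))h_m$. Here $h_m>0$ and
$$\frac{h_m'}{h_m}=\frac1t+\frac1{t-1/(2m^2)}-m^2\le\frac3t-4 .$$
Since $3t^2-5t+\frac34\pi^2>0$, this gives \eqref{bprime}.

4. Take $g=8\sigma^2t^2\Theta_0^2-\tau(\Theta_0-\Theta_\kappa)$. As $g/z\to0$ at infinity, it suffices to show that $(g/z)'\le0$. For the first term of $g$, use $\Theta_0'\le-\Theta_0$ and \eqref{gap}. For the second, use $o'<0$. We obtain
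$$-z\,(g/z)'\ge54\,\sigma^2\Theta_0^2-\tau\sum_{n\ge2}n^2(n^2-U_n)e^{-tn^2}\ge\sigma^2\Big(54\,\Theta_0^2-\frac23\,t\sum_{n\ge2}n^6e^{-tn^2}\Big).$$
So it is enough to prove that $t\sum_{n\ge2}n^6e^{-tn^2}\le50\,\Theta_0^2$.

For $t\ge1/2$, we have $\Theta_0^2\ge e^{-2t}$. The function $t\sum_{n\ge2}n^6e^{-t(n^2-2)}$ is decreasing there, and is less than $25$ at $t=1/2$.

For $t\le1/2$, we bound the sum by the integral plus the maximum of the summand:
$$t\sum_{n\ge2}n^6e^{-tn^2}\le\tfrac{15}{16}\sqrt\pi\,t^{-5/2}+27e^{-3}t^{-2}\le3.1\,t^{-3}.$$
Also $\tau=2t\vartheta_0-8t^2\Theta_0\le2t$ and $\vartheta_0\ge\sqrt{\pi/t}$. Hence $\Theta_0\ge(\sqrt{\pi/t}-1)/(4t)\ge\frac14t^{-3/2}$, which completes the proof.
\end{proof}

\subsection{The stability criterion}

\begin{thm}\label{thmsq}
For $f\in\cC$, the lattice $\Z^2$ is stable if and only if $\cK(e_1)$, $\cK(e_d)$ and $\cZ$ are positive.
\end{thm}

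\begin{proof}
Necessity follows from \eqref{longwave} and \eqref{dict}. Conversely, let $T=\min(\cT(k_1),\cT(k_2))$. Proposition \ref{four}, formulas \eqref{D11} and \eqref{D12}, and the bound $|\sin m\kappa|\le m\sin\kappa$ give
$$D_{11}\ge4(\sigma_1^2\cL+\sigma_2^2T),\qquad D_{22}\ge4(\sigma_2^2\cL+\sigma_1^2T),\qquad|D_{12}|\le4\,\cG\,\sigma_1\sigma_2c_1c_2,$$
and $T\ge\cT(\pi)$. Since $\sigma_i^2\le1-c_1^2c_2^2\le2(1-c_1c_2)$, point 4 of that proposition gives
$$\cL+T-\cG c_1c_2\ge\cL+\cT(0)-\cG=\cK(e_d).$$
Let $\delta=\frac12\min(\cK(e_1),\cK(e_d),\cZ)>0$. Then $\cL\ge\delta$ and $T\ge\delta$. By the arithmetic-geometric mean inequality,
$$\tfrac14D(k;v)\ge\delta(\sigma_1^2+\sigma_2^2)+2\big(\cL+T-2\delta-\cG c_1c_2\big)\sigma_1\sigma_2|v_1v_2|\ge\frac{\delta}{\pi^2}|k|^2 .$$
So $\Z^2$ is stable.
\end{proof}

If one of the numbers in Theorem \ref{general} is negative, then $D(k)$ has a negative eigenvalue for some $k$, by \eqref{longwave} or \eqref{dict}. So Theorem \ref{general} follows from Proposition \ref{nonlinear} and Theorems \ref{thmtri} and \ref{thmsq}.

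\section{Application to Lennard-Jones type interactions}\label{secLJ}

\subsection{The thresholds}

After scaling, $L=\Lambda$ or $L=\Z^2$, and $f(r)=b_2r^{-s_2}-b_1r^{-s_1}$. Here $b_i=a_i(2A/\sqrt3)^{-s_i}$ in the first case, and $b_i=a_iA^{-s_i}$ in the second. With $x=q\cdot e$, and the derivatives of $f$ taken at $|q|^2$, we have
$$\cK(e)=\sum_{q\ne0}(2x^2f'+4x^4f''),\qquad\partial_\lambda^3\cE_e(0,0)=\sum_{q\ne0}(12x^4f''+8x^6f''').$$
The means of $\cos^2\theta$, $\cos^4\theta$ and $\cos^6\theta$ over rotations by right angles are $\frac12$, $\frac18(3+\cos4\theta)$ and $\frac1{16}(5+3\cos4\theta)$. So, for the single power $r^{-s}$ on $\Z^2$,
\begin{equation}\label{power}
\cK(e)=\frac s2\big[(3s+1)Z\pm(s+1)W\big],\qquad
\partial_\lambda^3\cE_e(0,0)=-\frac{s(s+1)}2\big[(5s+1)Z\pm3(s+1)W\big],
\end{equation}
with the sign $+$ for $e=e_1$ and $-$ for $e=e_d$. In the same way,
\begin{equation}\label{power2}
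\cZ=-2sY,\quad\cT(0)=-\frac s4\big[(s+1)W-(s-1)Z\big],\quad\cK(e_d)+2\cG=\frac s2\big[(s+1)W+(s-1)Z\big].
\end{equation}
On $\Lambda$, the formulas \eqref{power} hold with $Z_\triangle$ in place of $Z$ and $0$ in place of $W$, provided the third derivative is averaged over $e=(1,0)$ and $e=(0,1)$. Indeed, this amounts to averaging over regular dodecagons.

By \eqref{dict}, $Y(s)=\Gamma(s+1)^{-1}\int_0^\infty z\,t^{s-1}dt$. Since $0<z\le2to$ and $|W|\le Z$, we have
\begin{equation}\label{bounds}
0<Y<3,\qquad(3s+1)Z\pm(s+1)W\ge2sZ .
\end{equation}
So the thresholds are well defined. On $\Lambda$, the modulus $\cK$ has the sign of $A_\triangle-A$. On $\Z^2$, the stiffness $\cZ$ has the sign of $A-A_-$, and $\min(\cK(e_1),\cK(e_d))$ has the sign of $A_+-A$.

Theorem \ref{general} now proves Theorem \ref{main}, except in the following cases: $\cK=0$ on $\Lambda$; $\cZ>0$ and $\cK(e_1)\cK(e_d)=0$ on $\Z^2$; and $\cZ=0$ on $\Z^2$. Propositions \ref{end1} and \ref{end2} settle these cases and complete the proof.

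\subsection{The thresholds $A_\triangle$ and $A_+$}

\begin{prop}\label{end1}
Let $f(r)=b_2r^{-s_2}-b_1r^{-s_1}$. If $\cK=0$, then $\Lambda$ is not a local minimizer. If $\cZ\ge0$ and $\cK(e_1)\cK(e_d)=0$, then $\Z^2$ is not a local minimizer.
\end{prop}

\begin{proof}
By Lemma \ref{weier}, it suffices to show that $\partial_\lambda^3\cE_e(0,0)\ne0$ for one of the directions $e$ above with $\cK(e)=0$. By \eqref{power}, the ratio $-\partial_\lambda^3\cE_e(0,0)/\cK(e)$ for the single power $r^{-s}$ is
$$\rho(s)=(s+1)\Big(3-\frac{4s+2}{3s+1+(s+1)w(s)}\Big).$$
Here $w=0$ for $\Lambda$ (after averaging over the two directions), $w=W/Z$ for $e_1$, and $w=-W/Z$ for $e_d$. When $\cK(e)=0$, the third derivative for $f$ is a nonzero multiple of $\rho(s_2)-\rho(s_1)$. We show that $\rho(s_2)>\rho(s_1)$.

Let $\chi(p)=p^4/|p|^4$, a character on the ideals of $\Z[i]$. The Euler products of $W/4$ and $Z/4$ give
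$$\log\frac WZ=-\sum_{\mathfrak p}\sum_{j\ge1}\frac{1-\operatorname{Re}\chi(\mathfrak p)^j}{j}\,(N\mathfrak p)^{-js},$$
where $\mathfrak p$ runs over the prime ideals. Hence $W/Z$ is increasing. Keeping only $\mathfrak p=(1+i)$, we also get $0<W/Z\le(2^s-1)/(2^s+1)$.

For $w\in[0,1]$, the fraction in $\rho$ is less than $3$ and nonincreasing in both $s$ and $w$. So $\rho$ is strictly increasing in the first two cases.

In the third case, put $\epsilon(s)=W/Z-(s-1)/(s+1)$. We have $\epsilon<2/3$, since $\epsilon<3/5$ for $s\le2$ and $\epsilon<2/(s+1)$ for all $s$. Moreover
$$\rho=\frac{2+(s+1)(2-3\epsilon)}{2-\epsilon}.$$
As a function of two variables, this is strictly increasing in $s$ and decreasing in $\epsilon$. Let $\epsilon_i=\epsilon(s_i)$ and $d_i=b_is_i(s_i+1)Z(s_i)$. The equation $\cK(e_d)=0$ reads $d_2(2-\epsilon_2)=d_1(2-\epsilon_1)$. Proposition \ref{four} gives $\cT(0)\ge0$, which reads $d_2\epsilon_2\le d_1\epsilon_1$. Dividing, we find $\epsilon_2\le\epsilon_1$. Hence $\rho(s_2)>\rho(s_1)$.
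\end{proof}

\subsection{The threshold $A_-$}

At $A_-$ the energy is lowered at fourth order, by sliding alternate rows while moving the rows closer together.

\begin{prop}\label{end2}
Let $f(r)=b_2r^{-s_2}-b_1r^{-s_1}$. If $\cZ=0$, then $\Z^2$ is not a local minimizer.
\end{prop}

\begin{proof}
Let $\cE=\cE_{(0,1)}$. For the potential $e^{-tr}$, the part of $\cE$ that depends on $\delta$ is $2\,o\big(t(1+\lambda)^2\big)\sum_me^{-t(m+\delta)^2}$, which is even in $\delta$. Put
$$\tau_4=\sum_{m\in\Z}(16t^4m^4-48t^3m^2+12t^2)e^{-tm^2}=\sqrt{\frac\pi t}\sum_{j\in\Z}(2\pi j)^4e^{-\pi^2j^2/t}.$$
For $f$, the derivatives at the origin are
$$\cE_{\delta\delta}=\cZ=0,\quad\cE_{\delta\delta\delta\delta}=2\int\tau_4\,o\,d\mu,\quad\cE_{\delta\delta\lambda}=-4\int t\tau o'\,d\mu,\quad\cE_{\lambda\lambda}=2\int\vartheta_0B_0\,d\mu .$$
With $\lambda=-\delta^2/2$, Taylor's formula gives
$$\cE(\lambda,\delta)-\cE(0,0)-\lambda\,\cE_\lambda(0,0)=\frac{\delta^4}{12}\int Qz\,d\mu+O(\delta^6),\qquad Q=\frac{\tau_4}\tau+\frac{12\,to'}o+\frac{3\,\vartheta_0B_0}z .$$
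We show that $Q$ is strictly decreasing. Since $\int z\,d\mu=0$, the strict form of \eqref{sign} then gives $\int Qz\,d\mu<0$, and Lemma \ref{weier} concludes the proof.

\emph{The range $t\le2$.} The middle term of $Q$ is nonincreasing by Lemma \ref{theta}. The derivative of $\tau_4/\tau$ is $4\pi^4t^{-2}$ times the variance of $j^2$ for the weights $j^2e^{-\pi^2j^2/t}$, $j\ge1$. Hence
$$\Big(\frac{\tau_4}\tau\Big)'\le\frac{4\pi^4}{t^2}\sum_{j\ge2}j^2(j^2-1)^2e^{-\pi^2(j^2-1)/2}<\frac{0.01}{t^2}.$$
The functions $\vartheta_0$ and $B_0/t$ are nonincreasing. So $X=\vartheta_0B_0/z$ satisfies $X'\le(1/t-\omega)X\le-0.8\,X/t^2$. In particular, $X(t)\ge X(2)\ge h_1(2)/(4\,o(2))>2$. Therefore $Q'<0$.

\emph{The range $t\ge2$.} Expanding the series gives $(Q+3)z=\sum_{m\in\Z}\sum_{n\ge1}P_{m,n}(t)\,e^{-t(m^2+n^2)}$, where
$$P_{m,n}=\begin{cases}4t^2m^2(4t^2m^2-3)+48t^3m^2(n^2-1)+6t(n^2-1)\big(2t(n^2-1)-1\big),&n\text{ odd},\\ 6tn^2(2tn^2-1),&n\text{ even}.\end{cases}$$
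We have $P_{0,1}=0$, and $m^2+n^2\ge2$ for all other indices. For $t\ge2$, each nonzero summand in these formulas is positive, with logarithmic derivative at most $(2+\frac{32}{13})/t<9/(2t)$. Hence $Q+3>0$ and
$$\frac{Q'}{Q+3}\le\frac9{2t}-2-\omega=-\frac{t^2-6t+\pi^2}{t^2}<0 .$$
So $Q$ is strictly decreasing on $(0,\infty)$.
\end{proof}

\subsection{Comparison with the Bravais thresholds}

\begin{prop}\label{compare}
For all exponents, $A_\triangle<A_0$ and $A_1<A_-$. If $A_-<A_+$, then $A_+<A_2$. The interval $(A_-,A_+)$ is nonempty if $s_1$ is fixed and $s_2$ is large enough. It is empty if $s_2$ is fixed and $s_1$ is close enough to $1$.
\end{prop}

\begin{proof}
The inequality $A_\triangle<A_0$ holds because $(3s+1)/(s-1)$ is strictly decreasing.

The function $\Theta_0/o$ is analytic, nonconstant and nonincreasing, so it is strictly decreasing. At $A=A_-$, inequality \eqref{sign} thus gives $\cT(0)>0$. For a single power $\cT(0)$ is negative, so by \eqref{power2} this means that $A_->A_1$.

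At $A=A_+>A_-$, we have $\cK(e_d)\ge0$. We also have $\cG>0$, because $f''\le0$ on $[2,\infty)$ and $f''$ has only one zero. By \eqref{power2}, $A_+<A_2$.

Finally, let $\psi_\pm=\big((3s+1)Z\pm(s+1)W\big)/Y$. Then $A_-<A_+$ if and only if $\psi_\pm(s_2)>\psi_\pm(s_1)$ for both signs. By \eqref{bounds}, $\psi_\pm(s)\to\infty$ both as $s\to1$ and as $s\to\infty$.
\end{proof}

\section{The classical Lennard-Jones energy: numerical values}\label{secnum}

The values in this section are rounded evaluations of the explicit formulas, and no proof depends on them. For $V(r)=r^{-6}-2r^{-3}$, the relevant sums are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$&$Z_\triangle$&$Z$&$W$&$Y$\\
\hline
$3$&$6.37588$&$4.65891$&$3.54292$&$1.21257$\\
\hline
$6$&$6.00981$&$4.06402$&$3.93833$&$1.81197$\\
\hline
\end{tabular}
\end{center}
They give $A_\triangle\approx1.0517$, $A_-\approx1.1433$ and $A_+\approx1.1527$. At $A_+$, the modulus that vanishes is $\cK(e_d)$.

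By \cite{LW}, the global minimizer among Bravais lattices is triangular up to $A\approx1.138$, and square for $A_1\le A\le A_2$, where $A_1\approx1.1430$ and $A_2\approx1.2680$. Theorem \ref{main} shows that this minimizer is not even a local minimizer among periodic configurations when $A$ lies between $A_\triangle$ and the end of the triangular phase, or in $[A_1,A_-]\cup[A_+,A_2]$. In particular, the triangular lattice loses its local minimality before the value $A\approx1.065$ at which the zigzag structure of \cite{TS} was found to overtake it.

\end{document}
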